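\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\Zset}{\mathbb{Z}}
\newcommand*{\Qset}{\mathbb{Q}}
\newcommand*{\Rset}{\mathbb{R}}
\newcommand*{\eps}{\varepsilon}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Eld}{Eld}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\bx}{box}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Observable Modules and the Reconstruction of Generic Maps}
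\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent
Let $X$ be a compact connected polyhedron, or any Peano continuum, and let $n \ge 2$.
We show that the Reeb space of a Baire-generic continuous map $f \colon X \to \Rset^n$ can be recovered from the rank invariant of its sublevel set persistence in degree zero.
An arbitrarily thin strip along the diagonal is enough.
If $\dim X \le n$, this gives back both $X$ and $f$ up to homeomorphism.
We also show that the observable module of a generic map is indecomposable.
The reconstruction theorem holds in little H\"older spaces of every exponent below one, but it fails for $C^1$ maps and for a single parameter.
\end{abstract}


\section{Introduction}

Persistent homology turns a continuous map $f \colon X \to \Rset^n$ into a persistence module by taking the homology of its sublevel sets.
Part of such a module, the \emph{ephemeral} part, is invisible to the interleaving distance.
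Chazal, Crawley-Boevey and de Silva \cite{CCS} removed it for $n = 1$ by passing to the category of \emph{observable modules}, and Berkouk and Petit \cite{BP} did the same for every $n$.
Harsu and Hyry \cite{HH} carried the construction over to continuous posets, where they identified observable modules with Scott sheaves and with semi-continuous modules.
Recently, Bauer, Gusel and Scoccola \cite{BGS} proved that the q-tame observable modules over $\Rset^n$ form a complete metric space and decompose uniquely into indecomposables.
So we know what kind of object persistent homology produces.
The aim of this article is to find out how much of $X$ and $f$ this object remembers.

The most one can hope for is to recover the pair $(X,f)$ up to homeomorphism.
Frosini and Landi \cite{FL} formulated this as the problem of \emph{uniqueness of models}.
With one parameter, uniqueness fails already on an interval, where Curry \cite{Curry} counted the models of a given barcode.
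The loss of information for filters on a fixed finite complex has been studied by Leygonie and Tillmann \cite{LT} and, for several parameters, by Harrington, Tillmann and Torras-P\'erez \cite{HTT}.
The positive results known to us combine several filtrations.
The persistent homology transform \cite{TMB} uses all height functions of an embedded shape, and the barcode transform \cite{OS} uses all distance functions of a metric graph.
Closest to our work is the theorem of Frosini and Landi \cite{FL} that generic $C^1$ curves $S^1 \to \Rset^2$ are determined up to reparametrization by the rank invariants of the four maps $(\pm f_1, \pm f_2)$.
They also showed by an example that $f$ alone does not suffice.
Besides this geometric loss there is an algebraic one.
What is usually computed in place of the module is its rank invariant, or equivalently its barcodes along lines of positive slope, and for $n \ge 2$ the rank invariant does not determine the module \cite{CZ}.

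We show that, for generic continuous maps with $n \ge \max(2, \dim X)$, neither loss occurs.
The rank invariant of one filtration, in degree zero only, determines both the space and the map.

Let us describe the results more precisely.
Let $X$ be a Peano continuum, for example a compact connected manifold or polyhedron, and let $k$ be a field.
For $x, y \in \Rset^n$, the way-below relation $x \ll y$ means that $x_i < y_i$ for all $i$.
A continuous map $f \colon X \to \Rset^n$ gives a persistence module and its rank invariant,
\[
  M(f)_y = H_0(\{ f \ll y \}; k)
  \quad \text{and} \quad
  \rk_f(x,y) = \operatorname{rank}\bigl( M(f)_x \to M(f)_y \bigr) \qquad (x \ll y).
\]
The corresponding Scott sheaf is denoted by $j_* M(f)$.
The \emph{Reeb space} $R_f$ is obtained from $X$ by collapsing each connected component of each fiber of $f$ to a point.
The module $M(f)$ depends only on $R_f$ and the induced map $R_f \to \Rset^n$.
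The map $f$ is called \emph{light} if nothing is collapsed.

In Definition \ref{def:legible}, we introduce the class of \emph{legible} maps.
Theorem \ref{thm:generic} says that legible maps are residual among all continuous maps $X \to \Rset^n$ as soon as $n \ge 2$.
The same is true in the little H\"older space of any exponent $\alpha < 1$.
Our main result, Theorem \ref{thm:main}, says that the following are equivalent for legible maps $f \colon X \to \Rset^n$ and $g \colon Y \to \Rset^n$:
\begin{itemize}
  \item for some $\eta > 0$, the rank invariants of $f$ and $g$ agree at all pairs $x \ll y$ with $|y - x| < \eta$;
  \item the Scott sheaves $j_* M(f)$ and $j_* M(g)$ are isomorphic;
  \item the Reeb spaces $R_f$ and $R_g$ are homeomorphic over $\Rset^n$.
\end{itemize}
Thus, in every dimension, the rank invariant is a generically complete invariant of persistent homology in degree zero.
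Moreover, the features with lifespan less than $\eta$, which are normally treated as noise, determine all the others.
If $\dim X \le n$, a generic map is also light.
For light $f$ and $g$, the three conditions then hold if and only if
\[
  f = g \circ h \quad \text{for some homeomorphism } h \colon X \to Y
\]
(Corollary \ref{cor:main}).
This covers plane curves, maps from a square or a surface to $\Rset^2$, and maps from a $3$-manifold to $\Rset^3$.
In these cases, counting connected components determines the persistent homology in all degrees and with all coefficients.

When the whole module is known, only one of the two maps has to be generic.
In Theorem \ref{thm:onesided}, we prove that a legible light map on a closed manifold is determined by its observable module among \emph{all} light maps on closed manifolds of that dimension.

Bauer and Scoccola \cite{BS} showed that indecomposability is generic in the space of multiparameter modules.
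Their perturbations are algebraic, so their theorem does not cover the modules of maps on a given space.
Indeed, some geometric constructions in degree zero are known to produce many summands \cite{AK}.
In Theorem \ref{thm:indecomposable}, we show that $M(f)$ is indecomposable for every legible $f$.

The proofs rest on a multiparameter form of the elder rule; for other forms, see \cite{AK, Miller}.
We call a point of a component of a sublevel set an \emph{elder} if no point of that component has a value way below its own.
With one parameter, a component of a generic function has only one elder.
With two parameters it can have many, and a component with several elders ties them together.
We first show that the rank invariant reveals the values of the elders of each component (Proposition \ref{prop:rank}).
We then show that a small zigzag perturbation along a geodesic ties the elders at its two ends together, in a way that survives all sufficiently small further perturbations (Lemma \ref{lem:canal}).
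The Reeb space is recovered as the completion of the set of elders in the resulting chain metric.

Throughout, genericity is meant in the sense of Baire category, and the reconstruction uses features at arbitrarily small scales.
We make no claim about random fields or finite samples.
Some roughness is necessary: by Proposition \ref{prop:sharp}, generic reconstruction is false for $C^1$ maps, and it is also false for $n = 1$.

\section{Preliminaries on Observable Modules and Reeb Spaces}

We fix a field $k$.
We give $\Rset^n$ the product order and the maximum norm $|\cdot|$.
A real number $t$ that appears in a formula with vectors stands for $(t, \dots, t)$.
Minima and infima of vectors are taken coordinatewise.
For $y \in \Rset^n$, we write $\Omega_y = \{ x \in \Rset^n \mid x \ll y \}$.

A \emph{persistence module} is a functor $M$ from the poset $\Rset^n$ to $k$-vector spaces.
It is \emph{ephemeral} if $M_x \to M_y$ vanishes whenever $x \ll y$, and \emph{q-tame} if these maps have finite rank.
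Put $\overline{M}_y = \varinjlim_{x \ll y} M_x$.
The module $M$ is \emph{lower semi-continuous} if $\overline{M} \to M$ is an isomorphism.
We write $d_a$ for the interleaving distance defined by the translations $x \mapsto x + \eps$, and $j_*$ for the functor that takes a persistence module to its sheaf on the Scott topology.
The following is all we need to know about this functor.

\begin{theorem}[{\cite[Lemma 3.8, Theorems 3.18 and 4.17]{HH}}]\label{thm:HH}
The functor $j_*$ identifies the quotient of the category of persistence modules by the ephemeral modules with the category of Scott sheaves.
Its restriction to lower semi-continuous modules is an equivalence, and $j_* \overline{M} \cong j_* M$ for all $M$.
\end{theorem}

A \emph{Peano continuum} is a compact, connected and locally connected metric space.
In this article, $X$ and $Y$ are Peano continua with more than one point, and all maps are continuous.
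The components of an open subset of $X$ are open and path connected.
For $f \colon X \to \Rset^n$, we set
\[
  X_y = \{ z \in X \mid f(z) \ll y \} \quad \text{and} \quad M(f)_y = H_0(X_y; k).
\]
For $x \ll y$, the rank of $M(f)_x \to M(f)_y$ is denoted by $\rk_f(x,y)$.
Since singular chains have compact support, $M(f)$ is lower semi-continuous.
By Theorem \ref{thm:HH}, we therefore have
\begin{equation}\label{eq:obs}
  j_* M(f) \cong j_* M(g) \iff M(f) \cong M(g).
\end{equation}

\begin{remark}
If $N$ is the module defined by the closed sublevel sets $\{ f \le y \}$, then $\overline{N} \cong M(f)$ by cofinality.
Both conventions thus give the same Scott sheaf.
\end{remark}

We next recall Reeb spaces \cite{EHP}, with the analogue of the usual metric on a Reeb graph \cite{BGW}.
For $z, z' \in X$, put
\[
  \rho_f(z,z') = \inf \{ \diam f(A) \mid A \subseteq X \text{ is connected and } z, z' \in A \}.
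\]
This is a pseudometric.
The associated metric space is the \emph{Reeb space} $R_f$.
The map $f$ factors as $f = \bar f \circ \pi_f$, where $\pi_f \colon X \to R_f$ is the projection and $\bar f$ is $1$-Lipschitz.
A map $h \colon R_f \to R_g$ is \emph{over $\Rset^n$} if $\bar g \circ h = \bar f$.
A map is \emph{light} if all components of its fibers are points.

\begin{lemma}\label{lem:reeb}
Let $f \colon X \to \Rset^n$ be a map.
Then
\begin{enumerate}[i)]
  \item $\pi_f$ is continuous, and its fibers are the components of the fibers of $f$;
  \item $R_f$ is a Peano continuum, $\bar f$ is light, and $M(f) \cong M(\bar f)$;
  \item $\pi_f$ is a homeomorphism if $f$ is light.
\end{enumerate}
\end{lemma}

\begin{proof}
Continuity follows from local connectedness.
If $\rho_f(z,z') = 0$, there are continua $A_m \ni z, z'$ with $\diam f(A_m) \to 0$.
A subsequence converges in the Hausdorff metric to a continuum on which $f$ is constant.
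This proves i), and iii) follows by compactness.
A continuous metric image of a Peano continuum is again one.
Since $\pi_f$ is a closed surjection with connected fibers, the preimage of a connected set is connected.
This gives the rest of ii).
\end{proof}

\section{Clusters and Their Elders}

\subsection{Birth Sets}

\begin{definition}
Let $f \colon X \to \Rset^n$ be a map.
A \emph{cluster of level $y$} is a component $K$ of $X_y$; the level is considered part of the data.
The cluster of level $y$ containing $z$ is denoted by $K_f(z,y)$.
The \emph{birth set} and the \emph{box} of $K$ are
\[
  \beta(K) = \{ x \in \Omega_y \mid f(z) \ll x \text{ for some } z \in K \}
  \quad \text{and} \quad
  \bx(K) = \{ x \in \Rset^n \mid \inf f(K) \le x \le y \}.
\]
For $0 < \eta \le \infty$, we call $K$ \emph{$\eta$-small} if $\diam \bx(K) < \eta$.
A point $z \in K$ is an \emph{elder} of $K$ if there is no $z' \in K$ with $f(z') \ll f(z)$.
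The set of all elders of all clusters is denoted by $\Eld(f)$.
\end{definition}

The classes $[K]$ of the clusters of level $y$ form a basis of $M(f)_y$.

\begin{lemma}\label{lem:basic}
Let $K$ be a cluster of level $y$, and let $x \ll y$.
\begin{enumerate}[i)]
  \item The set $K \cap \{ f \le x \}$ is compact, and it is empty for all but finitely many clusters $K$ of level $y$.
  \item The function $\max_i (f_i - y_i)$ attains its minimum on $K$, and every minimizer is an elder of $K$.
  \item The set $\beta(K)$ is open, and its closure in $\Omega_y$ is $\{ x' \in \Omega_y \mid f(z) \le x' \text{ for some } z \in K \}$.
    In particular, $y$ and $\beta(K)$ determine $\bx(K)$ and the minimal elements of $f(K)$.
  \item The image of $M(f)_x \to M(f)_y$ is spanned by the classes $[K]$ with $x \in \beta(K)$.
    In particular, $M(f)$ is q-tame, and $\rk_f(-,y) = \sum_K 1_{\beta(K)}$ is a locally finite sum on $\Omega_y$.
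\end{enumerate}
\end{lemma}

\begin{proof}
The clusters of level $y$ are disjoint open sets covering the compact set $\{ f \le x \}$.
This proves i), and ii) and iii) follow from i) by compactness.
For iv), note that $x \in \beta(K)$ if and only if $K$ meets $X_x$.
\end{proof}

\begin{lemma}\label{lem:distancezero}
If $d_a(M(f), M(g)) = 0$, then $\rk_f = \rk_g$.
\end{lemma}

\begin{proof}
Let $x \ll y$.
Since birth sets are open, $\rk_f(x - \eps, y) = \rk_f(x,y)$ for small $\eps > 0$.
Since $M(g)$ is q-tame and lower semi-continuous, also $\rk_g(x, y - \eps) = \rk_g(x,y)$ for small $\eps > 0$.
An $\eps$-interleaving gives $\rk_f(x - \eps, y) \le \rk_g(x, y - \eps)$.
Hence $\rk_f \le \rk_g$, and the claim follows by symmetry.
\end{proof}

\begin{definition}
Let $0 < \eta \le \infty$.
Maps $f \colon X \to \Rset^n$ and $g \colon Y \to \Rset^n$ have the \emph{same $\eta$-small birth sets} if, for every $y$, there is a bijection $K \mapsto K^*$ from the $\eta$-small clusters of $f$ of level $y$ to those of $g$ such that $\beta(K^*) = \beta(K)$.
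\end{definition}

\subsection{Legible Maps}

A \emph{chain} from an elder $z$ to an elder $z'$ consists of points $z = z_0, z_1, \dots, z_m = z'$ and clusters $K_1, \dots, K_m$, of arbitrary levels, such that both $z_{j-1}$ and $z_j$ are elders of $K_j$.
We allow $m = 0$.
Given $B \subseteq \Rset^n$, we say that $z$ and $z'$ are \emph{$B$-linked} if there is such a chain with $\bx(K_j) \subseteq B$ for all $j$.
This is an equivalence relation on $\Eld(f)$.

\begin{definition}\label{def:legible}
A map $f \colon X \to \Rset^n$ is
\begin{enumerate}[i)]
  \item \emph{separated} if each coordinate $f_i$ is injective on $\Eld(f)$;
  \item \emph{linked} if $\Eld(f)$ is dense in $X$ and, for every $p \in X$ and every neighborhood $B$ of $f(p)$, the point $p$ has a neighborhood in which any two elders are $B$-linked;
  \item \emph{legible} if it is separated and linked.
\end{enumerate}
\end{definition}

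\begin{remark}
The first condition is a continuous counterpart of the genericity of monomial ideals in the sense of Bayer, Peeva and Sturmfels \cite{BPS}.
The second one needs two parameters.
Indeed, if $n = 1$ and $f$ is separated, then every cluster has exactly one elder, so distinct elders are never linked.
\end{remark}

\begin{lemma}\label{lem:shrink}
Let $f$ be separated, and let $z$ be an elder of a cluster $K$.
Then
\begin{enumerate}[i)]
  \item $K \cap \{ f \le f(z) \} = \{ z \}$, so that $f(z)$ is a minimal element of $f(K)$;
  \item every neighborhood of $z$ contains $K \cap X_{f(z) + \eps}$ for all small $\eps > 0$;
  \item for $y \gg f(z)$ close to $f(z)$, the point $z$ is an elder of $K_f(z,y)$, and this cluster and its box shrink to $z$ and $f(z)$ as $y \to f(z)$.
\end{enumerate}
Moreover, distinct clusters of the same level have distinct birth sets.
\end{lemma}

\begin{proof}
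If $z' \in K$ and $f(z') \le f(z)$, then $z'$ is an elder of $K$ too.
As $f(z') \not\ll f(z)$, we have $f_i(z') = f_i(z)$ for some $i$, so $z' = z$.
This proves i).
The compact sets $K \cap \{ f \le f(z) + \eps \}$ thus decrease to $\{ z \}$, which gives ii).
For $y$ close to $f(z)$, we have $K_f(z,y) \subseteq K \cap X_y$, and iii) follows.
Finally, two clusters with the same level and birth set have a common minimal value by i) and Lemma \ref{lem:basic}.
It is attained at an elder of each of them, and these elders must coincide.
\end{proof}

\begin{lemma}\label{lem:chainmetric}
Let $f$ be linked, and let $0 < \eta \le \infty$.
For distinct elders $z$ and $z'$, we have
\[
  \rho_f(z,z') = \inf \diam \bigl( \bx(K_1) \cup \dots \cup \bx(K_m) \bigr),
\]
where the infimum runs over all chains from $z$ to $z'$ whose clusters are $\eta$-small.
\end{lemma}

\begin{proof}
The union of the clusters of a chain is connected, and $f(K_j) \subseteq \bx(K_j)$.
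This gives the inequality $\le$.
Conversely, let $A \ni z, z'$ be connected, and let $0 < \theta < \eta/2$.
Each $p \in A$ has an open neighborhood $V_p$ in which any two elders are joined by a chain with boxes within $\theta$ of $f(p)$.
Since $A$ is connected, one can pass from $V_z$ to $V_{z'}$ through finitely many sets $V_p$ so that consecutive ones intersect.
Each of these intersections contains an elder.
We obtain a chain of $\eta$-small clusters from $z$ to $z'$ whose boxes have a union of diameter at most $\diam f(A) + 2\theta$.
\end{proof}

\subsection{Recovering the Birth Sets}

By Lemma \ref{lem:basic} iv), the rank invariant gives the sum of the indicator functions of the birth sets.
Such a sum does not in general determine its terms, since $1_U + 1_V = 1_{U \cup V} + 1_{U \cap V}$.
For a separated map, however, the terms locally depend on disjoint sets of variables, and this removes the ambiguity.

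\begin{lemma}\label{lem:variables}
Let $Q \subseteq \Rset^n$ be an open cube.
Let $(u_a)$ and $(v_b)$ be finite families of non-constant functions $Q \to \{0,1\}$ such that, within each family, distinct members depend on disjoint sets of coordinates.
If $\sum_a u_a - \sum_b v_b$ is constant, then each $u_a$ equals some $v_b$.
\end{lemma}

\begin{proof}
Let $I_a$ and $J_b$ be the non-empty sets of coordinates on which $u_a$ and $v_b$ actually depend.
Then $\bigcup_a I_a = \bigcup_b J_b$, because both are the set of coordinates on which $\sum_a u_a$ depends.
Suppose that $I_a$ meets two different sets $J_b$ and $J_{b'}$.
Since these are disjoint, we can freeze the coordinates outside $I_a$ in such a way that both $v_b$ and $v_{b'}$ stay non-constant.
After freezing, the sum of the second family takes at least three values, while the sum of the first takes only two.
This is impossible, so $I_a \subseteq J_b$ for some $b$.
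By symmetry, $I_a = J_b$.
Freezing the other coordinates now shows that $u_a - v_b$ is constant.
The constant is zero, as both functions have the range $\{0,1\}$.
\end{proof}

\begin{proposition}\label{prop:rank}
Let $f \colon X \to \Rset^n$ and $g \colon Y \to \Rset^n$ be separated, and let $0 < \eta \le \infty$.
If $\rk_f(x,y) = \rk_g(x,y)$ for all $x \ll y$ with $|y - x| < \eta$, then $f$ and $g$ have the same $\eta$-small birth sets.
\end{proposition}

\begin{proof}
Fix $y$.
All clusters in this proof have level $y$, and boundaries are taken in $\Omega_y$.

We first describe the birth sets near a point $x \in \Omega_y$.
Let $K$ be a cluster of $f$ with $x \in \partial\beta(K)$.
By Lemma \ref{lem:basic}, the set $Z = K \cap \{ f \le x \}$ is compact and non-empty, and no point of $K$ has a value way below $x$.
Hence all points of $Z$ are elders of $K$.
Put
\[
  I_K = \{ i \mid f_i(z) = x_i \text{ for some } z \in Z \}.
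\]
Since $f$ is separated, the sets $I_K$ of different clusters $K$ with $x \in \partial\beta(K)$ are disjoint.
By compactness, there is $\delta > 0$ such that $x + \delta \ll y$ and such that every $z \in K$ with $f(z) \le x + \delta$ satisfies $f_i(z) < x_i - \delta$ for all $i \notin I_K$.
A point $x'$ with $|x' - x| < \delta$ then lies in $\beta(K)$ if and only if some $z \in K$ satisfies $f(z) \le x + \delta$ and $f_i(z) < x'_i$ for all $i \in I_K$.
So, near $x$, the function $1_{\beta(K)}$ depends only on the coordinates in $I_K$.
It is non-constant on every neighborhood of $x$.
The terms of the locally finite sum $\sum_K 1_{\beta(K)}$ with $x \notin \partial\beta(K)$ are constant near $x$.
The same holds for $g$.

Now let $K$ be an $\eta$-small cluster of $f$, and let $x \in \partial\beta(K)$.
Then $x \in \bx(K)$, so $|y - x| < \eta$, and $\rk_f(-,y) = \rk_g(-,y)$ near $x$.
By Lemma \ref{lem:variables}, there is a cluster $L_x$ of $g$ whose birth set agrees with $\beta(K)$ near $x$.
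It is unique, because the indicator functions of two such clusters would depend on disjoint sets of coordinates.
Thus $x \mapsto L_x$ is locally constant on $\partial\beta(K)$.

Write the points of $\Omega_y$ as $y - s\omega$, where $s > 0$ and $\omega$ lies in the open simplex $\{ \omega \gg 0 \mid \sum_i \omega_i = 1 \}$.
In these coordinates, $\beta(K)$ is given by $s < s_K(\omega)$, where
\[
  s_K(\omega) = \sup_{z \in K} \min_i \frac{y_i - f_i(z)}{\omega_i}.
\]
The function $s_K$ is positive and continuous, since $f$ is bounded.
Therefore $\partial\beta(K)$ is its graph, which is connected.
It follows that $L_x = L$ does not depend on $x$.
The graph of $s_K$ is then contained in the graph of $s_L$, so $s_K = s_L$ and $\beta(K) = \beta(L)$.
The cluster $L$ is $\eta$-small by Lemma \ref{lem:basic} iii).
We conclude by exchanging $f$ and $g$ and using the last claim of Lemma \ref{lem:shrink}.
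\end{proof}

For a morphism $\varphi \colon M(f) \to M(g)$ and clusters $K$ of $f$ and $L$ of $g$ of the same level $y$, let $\varphi(K,L)$ be the coefficient of $[L]$ in $\varphi_y[K]$.
Naturality and Lemma \ref{lem:basic} iv) give
\begin{equation}\label{eq:triangular}
  \varphi(K,L) \ne 0 \implies \beta(K) \subseteq \beta(L).
\end{equation}

\begin{proposition}\label{prop:module}
Let $f \colon X \to \Rset^n$ be separated, and let $g \colon Y \to \Rset^n$ be any map.
If $M(f) \cong M(g)$, then $f$ and $g$ have the same $\infty$-small birth sets.
\end{proposition}

\begin{proof}
Let $\varphi \colon M(f) \to M(g)$ be an isomorphism with inverse $\psi$, and fix a level.
For every cluster $L$ of $g$, we have $\sum_K \psi(L,K) \varphi(K,L) = 1$.
So there is a cluster $K$ with $\psi(L,K) \ne 0$ and $\varphi(K,L) \ne 0$.
By (\ref{eq:triangular}), it satisfies $\beta(K) = \beta(L)$, and by Lemma \ref{lem:shrink}, it is the only cluster of $f$ with this birth set.
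In the same way, every birth set of $f$ is a birth set of $g$.
Suppose that $L \ne L'$ both have the birth set $\beta(K)$.
By (\ref{eq:triangular}), the coefficient of $[L']$ in $\varphi\psi[L] = [L]$ is then $\psi(L,K) \varphi(K,L') \ne 0$, a contradiction.
\end{proof}

\section{Generic Maps}

By a theorem of Bing and Moise \cite{Bing, Moise}, the topology of every Peano continuum is induced by a geodesic metric, that is, a metric in which any two points are joined by a path whose length is their distance.
In this section, we fix any such metric $d$ on $X$.
We write $D(p,s)$ for the open ball of radius $s$ around $p$.
Open and closed balls are connected.

For $0 \le \alpha < 1$, the \emph{little H\"older space} $E_\alpha$ is the completion of the space of Lipschitz maps $X \to \Rset^n$ in the norm
\[
  \|f\|_\infty + [f]_\alpha, \qquad [f]_\alpha = \sup_{z \ne z'} \frac{|f(z) - f(z')|}{d(z,z')^\alpha}.
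\]
In particular, $E_0$ is the space of all continuous maps with the uniform topology.
A subset of $E_\alpha$ is \emph{residual} if it contains a countable intersection of dense open sets.
Residual sets are dense by Baire's theorem.
Since $[u]_\alpha \le \Lip(u)^\alpha (2\|u\|_\infty)^{1-\alpha}$, a uniformly convergent sequence with bounded Lipschitz constants converges in $E_\alpha$.
All our perturbations will be of this kind.

\subsection{Pits}

\begin{proposition}\label{prop:separated}
The separated maps with a dense set of elders form a residual subset of $E_\alpha$.
\end{proposition}

\begin{proof}
Let $f$ be $\Lambda$-Lipschitz with $\Lambda > 0$, and let $\lambda > 0$.
Choose a maximal set $\{ p_1, \dots, p_m \} \subseteq X$ with pairwise distances at least $\lambda$.
Choose vectors $v_j$ with $f(p_j) - 3\Lambda\lambda \le v_j \le f(p_j) - 2\Lambda\lambda$ so that no two of them agree in any coordinate.
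Put
\[
  g(z) = \min \Bigl( f(z), \ \min_j \bigl( v_j + 10 \Lambda \, d(z,p_j) \bigr) \Bigr).
\]
This map is $10\Lambda$-Lipschitz, and $f - 3\Lambda\lambda \le g \le f$.
So $g \to f$ in $E_\alpha$ as $\lambda \to 0$.
The $j$th term is at least $f(z)$ when $d(z,p_j) \ge \lambda/3$.
If $p_j$ is a point of our set nearest to $z$, we therefore have $d(z,p_j) < \lambda$ and $g(z) = \min(f(z), v_j + 10\Lambda \, d(z,p_j))$.
It follows that
\begin{equation}\label{eq:pit}
  g(z) \gg v_j = g(p_j) \quad \text{unless } z = p_j.
\end{equation}

For $r > 0$ and a map $u \in E_\alpha$, let $\Min_r(u)$ be the set of those $z$ for which no $z' \in D(z,r)$ satisfies $u(z') \ll u(z)$.
The set of pairs $(u,z)$ with $z \in \Min_r(u)$ is closed in $E_\alpha \times X$.
Let $O_r$ be the set of maps $u$ such that $u_i(z) \ne u_i(z')$ for all $i$ and all $z, z' \in \Min_r(u)$ with $d(z,z') \ge r$.
It is open, because $X$ is compact.
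If $\lambda < r$, then $\Min_r(g) \subseteq \{ p_1, \dots, p_m \}$ by (\ref{eq:pit}), so $g \in O_r$.
Hence $O_r$ is dense.
Since clusters are open, an elder of $u$ lies in $\Min_r(u)$ for all small $r$.
Every map in $\bigcap_{N \ge 1} O_{1/N}$ is thus separated.

Let $V \subseteq X$ be open and non-empty.
For small $\lambda$, some ball $D(p_j, \lambda/3)$ lies in $V$.
By (\ref{eq:pit}) and compactness, there is $\delta > 0$ such that $g \ge v_j + 2\delta$ on its boundary.
If $\|u - g\|_\infty < \delta$, then the cluster $K_u(p_j, v_j + \delta)$ lies in this ball, so $u$ has an elder in $V$.
The maps with an elder in $V$ therefore contain a dense open set.
It remains to let $V$ run through a countable basis.
\end{proof}

\subsection{Canals}

From now on in this section, let $n \ge 2$.
We dig a narrow canal along a geodesic, with pits and barriers alternating on its floor.
Consecutive pits get incomparable values, and so do consecutive barriers.
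When the level rises just above one barrier, the two neighboring barriers are still closed.
This leaves a cluster that contains exactly two pits, neither of which is below the other.

\begin{lemma}\label{lem:canal}
Let $f \colon X \to \Rset^n$ be $\Lambda$-Lipschitz with $\Lambda > 0$, and let $\gamma \colon [0,\ell] \to X$ be an isometric embedding with $\ell > 0$.
For an integer $m \ge 1$, put
\[
  \lambda = \frac{\ell}{2m}, \qquad \eps = 100 \Lambda\lambda, \qquad p_j = \gamma(2j\lambda) \quad (0 \le j \le m).
\]
There are a map $g \colon X \to \Rset^n$ and compact sets $N_j \ni p_j$, each within distance $2\lambda$ of $p_j$, with the following properties.
\begin{enumerate}[i)]
  \item The map $g$ is $2401\Lambda$-Lipschitz, and $f - 9\eps \le g \le f$.
    Moreover, $g = f$ outside $N_0 \cup \dots \cup N_m$, and $g(p_j) \le f(p_j) - 7\eps$ for all $j$.
  \item Let $g'$ be any map with $\|g' - g\|_\infty < \eps/100$.
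    Let $S_j$ be the set of those $z \in N_j$ for which no $z' \in N_j$ satisfies $g'(z') \ll g'(z)$.
    Then every $S_j$ is non-empty.
    For $0 \le j < m$, all points of $S_j \cup S_{j+1}$ are elders of a single cluster of $g'$, whose box lies within $10\eps$ of $f(p_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w = (1,-1,0,\dots,0)$.
Let $Z \colon \Rset \to \Rset^n$ be affine between consecutive integers, with
\[
  Z(2j) = (-1)^j w - 8 \quad \text{and} \quad Z(2j+1) = (-1)^j w - 4 \qquad (j \in \Zset).
\]
Then $-9 \le Z \le -3$.
Every coordinate of $Z$ increases on $[2j, 2j+1]$ and decreases on $[2j-1, 2j]$, with slopes of absolute value between $2$ and $6$.
Put
\[
  \tau(z) = \min(d(\gamma(0), z), \ell) \quad \text{and} \quad u(z) = d(z, \gamma(\tau(z))).
\]
These functions are $1$-Lipschitz and $2$-Lipschitz, respectively, and $\tau(\gamma(t)) = t$ and $u(\gamma(t)) = 0$.
Define
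\[
  P = \min \bigl( 0, \ Z(\tau/\lambda) + 9u/\lambda \bigr), \qquad
  g = f + \eps P, \qquad
  N_j = \{ u \le \lambda, \ |\tau - 2j\lambda| \le \lambda \}.
\]
For $z \in N_j$, we have $d(z,p_j) \le u(z) + |\tau(z) - 2j\lambda| \le 2\lambda$.

i) The map $P$ is $(24/\lambda)$-Lipschitz and satisfies $-9 \le P \le 0$.
It vanishes where $u \ge \lambda$, and $P(p_j) = Z(2j) \le -7$.
Since $\bigcup_j N_j = \{ u \le \lambda \}$, the claims follow.

ii) A minimizer of $g'_1$ on $N_j$ lies in $S_j$, so $S_j \ne \emptyset$.
We first show that $S_j$ is close to $p_j$.
Let $z \in N_j$, and put $s = |\tau(z) - 2j\lambda|/\lambda$ and $t = u(z)/\lambda$, so that $s, t \in [0,1]$.
Both $Z(\tau(z)/\lambda) + 9t$ and $0$ are at least $Z(2j) + 2(s+t)$.
Hence $P(z) \ge P(p_j) + 2d(z,p_j)/\lambda$, and so
\begin{equation}\label{eq:cone}
  g(z) \ge g(p_j) + \frac{\eps}{\lambda} \, d(z,p_j) \qquad (z \in N_j).
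\end{equation}
If $z \in S_j$, then $g'(p_j) \not\ll g'(z)$, and (\ref{eq:cone}) gives $z \in D(p_j, \lambda/50)$.
By i), we have
\begin{equation}\label{eq:ball}
  g' \le g(p_j) + \frac{2401 \Lambda\lambda}{50} + \frac{\eps}{100} \le g(p_j) + \eps \quad \text{on } D(p_j, \lambda/50).
\end{equation}

Now fix $j < m$.
Let $a, b \in \{1,2\}$ be the coordinates in which $(-1)^j w$ equals $-1$ and $1$, respectively.
Put $N = N_j \cup N_{j+1}$ and
\[
  y = f(p_j) + \eps \bigl( Z(2j+1) + 1 \bigr) = f(p_j) + \eps \bigl( (-1)^j w - 3 \bigr).
\]
The set $N$ lies within $4\lambda$ of $p_j$, so
\begin{equation}\label{eq:model}
  |g' - f(p_j) - \eps P| \le 4\Lambda\lambda + \eps/100 = \eps/20 \quad \text{on } N.
\end{equation}
On the part of $\gamma$ between $p_j$ and $p_{j+1}$, we have $P \le Z(2j+1)$, and hence $g' \ll y$.
So $p_j$ and $p_{j+1}$ lie in the same cluster $K$ of $g'$ of level $y$.
We also have $g(p_j) + \eps \ll y$ and $g(p_{j+1}) + \eps \ll y$.
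As balls are connected, (\ref{eq:ball}) shows that $S_j \cup S_{j+1} \subseteq K$.

At a boundary point of $N$, either $u = \lambda$, or $\tau/\lambda \in \{ 2j-1, 2j+3 \}$.
In both cases $P \ge -(-1)^j w - 4$, and in particular $P_a \ge -3$.
Since $y_a = f_a(p_j) - 4\eps$, it follows from (\ref{eq:model}) that $g'_a > y_a$ on the boundary of $N$.
Therefore $K \subseteq N$.
By (\ref{eq:model}) again, $\bx(K)$ lies within $10\eps$ of $f(p_j)$.

It remains to see that every $z \in S_j$ is an elder of $K$.
By definition, no point of $N_j$ has a value way below $g'(z)$.
For $z' \in N_{j+1}$, the estimates (\ref{eq:cone}) and (\ref{eq:ball}) give
\[
  g'_a(z') \ge g_a(p_{j+1}) - \frac{\eps}{100}
  \ge g_a(p_j) + 2\eps - 2\Lambda\lambda - \frac{\eps}{100}
  > g_a(p_j) + \eps \ge g'_a(z).
\]
So $z$ is an elder of $K$.
For $z \in S_{j+1}$, we exchange $j$ with $j+1$ and use the coordinate $b$.
\end{proof}

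\begin{theorem}\label{thm:generic}
Let $n \ge 2$ and $0 \le \alpha < 1$.
The legible maps form a residual subset of $E_\alpha$.
\end{theorem}

\begin{proof}
Fix a countable dense subset of $X$.
Consider the countably many tuples $\Theta = (o, p, q, s, y, y', B)$, where $o, p, q$ belong to this subset, $s > 0$ is rational, $y, y' \in \Qset^n$, and $B$ is an open cube with rational vertices.
Let $V_\Theta$ be the set of $f \in E_\alpha$ such that
\begin{itemize}
  \item $f$ maps the closed ball of radius $2s$ around $o$ into $B$;
  \item $f(p) \ll y$ and $f(q) \ll y'$;
  \item $K_f(p, y + \theta)$ and $K_f(q, y' + \theta)$ lie in $D(o,s)$ for some $\theta > 0$.
\end{itemize}
This set is open in the uniform topology.
Let $W_\Theta$ consist of those $f \in V_\Theta$ for which some elder of $K_f(p,y)$ is $B$-linked to some elder of $K_f(q,y')$.
We claim that $V_\Theta \setminus W_\Theta$ is nowhere dense.
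For this, it suffices to approximate a Lipschitz map $f \in V_\Theta$ by interior points of $W_\Theta$.

Put $F = \max_i (f_i - y_i)$, and let $\mu(t)$ be the minimum of $F$ on $K_f(p, y + t)$.
For $t \ge 0$, this is the minimum of $F$ on one of the finitely many clusters of level $y$ that meet $\{ f \le y + F(p) \}$.
So $\mu$ is monotone and takes finitely many values on $[0,\infty[$.
The same is true for $q$ and $y'$.
Replacing $f$ by $f - t$ for a suitable, arbitrarily small $t > 0$, we may assume that both functions are constant near $0$.
We can then choose $\theta > 0$ as in the definition of $V_\Theta$, and a point $\tilde p$, such that
\begin{equation}\label{eq:stablemin}
  \tilde p \in K_f(p, y - \theta) \quad \text{and} \quad F \ge F(\tilde p) \text{ on } K_f(p, y + \theta).
\end{equation}
In particular, $F(\tilde p) < -\theta$.
We choose $\tilde q$ in the same way for $q$ and $y'$, with the same $\theta$.

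Let $\gamma$ be a shortest path from $\tilde p$ to $\tilde q$.
If $\tilde p = \tilde q$, let it instead be any non-constant shortest path of length less than $s$ starting at $\tilde p$.
In both cases $\gamma$ lies in $D(o,2s)$, so its image under $f$ is a compact subset of $B$.
Apply Lemma \ref{lem:canal}.
As $m \to \infty$, we have $\eps \to 0$ and $g \to f$ in $E_\alpha$.
Take $m$ so large that $100\eps < \theta$, that $B$ contains all points within $10\eps$ of the image of $f \circ \gamma$, and that $V_\Theta$ contains all maps of $E_\alpha$ uniformly within $10\eps$ of $f$.

Let $g' \in E_\alpha$ satisfy $\|g' - g\|_\infty < \eps/100$.
Then $g' \in V_\Theta$, and the cluster $K = K_{g'}(p,y)$ satisfies
\[
  K_f(p, y - \theta) \subseteq K \subseteq K_f(p, y + \theta).
\]
Let $z$ be a minimizer of $F' = \max_i (g'_i - y_i)$ on $K$.
It is an elder of $K$.
Since $\tilde p$ is an endpoint of $\gamma$, we have $F'(z) \le F'(\tilde p) \le F(\tilde p) - 6\eps$.
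On the part of $K$ outside the sets $N_j$, we have $F' \ge F(\tilde p) - \eps$ by (\ref{eq:stablemin}).
Hence $z \in N_j$ for some $j$.
The closed ball of radius $4\lambda$ around $z$ is connected and contains $N_j$.
On this ball,
\[
  F' \le F'(z) + 2401\Lambda \cdot 4\lambda + \eps/50 \le -\theta + 97\eps < 0.
\]
So $N_j \subseteq K$, and therefore $z \in S_j$.
In the same way, $K_{g'}(q,y')$ has an elder in some $S_{j'}$.
By Lemma \ref{lem:canal} ii), these two elders are $B$-linked.
Thus $g' \in W_\Theta$, which proves the claim.

By the claim and Proposition \ref{prop:separated}, there is a residual set of maps $f$ that are separated, have a dense set of elders, and lie in no $V_\Theta \setminus W_\Theta$.
We check that such an $f$ is linked.
Given a point of $X$ and a neighborhood of its value, choose a rational cube $B$ around the value inside this neighborhood.
Then choose $o$ and $s$ so that $D(o,s)$ contains the point and $f$ maps the closed ball of radius $2s$ around $o$ into $B$.
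Let $z$ and $z'$ be elders in $D(o,s)$.
By Lemma \ref{lem:shrink} iii), there is a rational $y \gg f(z)$ such that $z$ is an elder of $K_f(z,y)$, the box of this cluster lies in $B$, and $K_f(z, y + \theta) \subseteq D(o,s)$ for some $\theta > 0$.
Choose $p \in K_f(z,y)$ from the countable dense subset, and choose $y'$ and $q$ similarly for $z'$.
Now $f \in V_\Theta$, so $f \in W_\Theta$.
Since $z$ is $B$-linked to every elder of $K_f(p,y)$, and $z'$ to every elder of $K_f(q,y')$, the elders $z$ and $z'$ are $B$-linked.
\end{proof}

\subsection{Light Maps}

The first case of the next proposition is a classical theorem of Hurewicz.
We include the short proof together with its H\"older variant.
Here $\dim$ denotes the covering dimension.

\begin{proposition}\label{prop:light}
Let $\dim X \le n$.
The light maps form a residual subset of $E_\alpha$ in each of the following cases:
\begin{enumerate}[i)]
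  \item $\alpha = 0$;
  \item $0 \le \alpha < 1$, and $X$ is bi-Lipschitz homeomorphic to a finite simplicial complex (for example, $X$ is a compact Riemannian manifold).
\end{enumerate}
\end{proposition}

\begin{proof}
For $r > 0$, consider the maps that are non-constant on every continuum of diameter at least $r$.
They form an open set, because a Hausdorff limit of continua is a continuum.
We have to show that this set is dense.

i) Given $f$, choose a finite open cover by sets of diameter less than $r$ on which $f$ varies little, and whose nerve has dimension at most $n$.
A partition of unity gives a map $\kappa$ to the nerve whose fibers have diameter less than $r$.
Send each vertex of the nerve to a point near the values of $f$ on the corresponding open set, in general position, and extend affinely.
This map has finite fibers.
Its composition with $\kappa$ is close to $f$, and any continuum on which the composition is constant lies in a fiber of $\kappa$.

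ii) Given a Lipschitz map $f$, interpolate it affinely on finer and finer edgewise subdivisions of the complex.
Their simplices fall into finitely many similarity classes \cite{EG}.
The interpolants thus have bounded Lipschitz constants and converge to $f$ in $E_\alpha$.
An arbitrarily small change of the vertex values makes an interpolant injective on each simplex, and hence light.
\end{proof}

\section{Reconstruction}

\subsection{Reconstruction Theorems}

\begin{proposition}\label{prop:map}
Let $f \colon X \to \Rset^n$ be legible, and let $g \colon Y \to \Rset^n$ be any map with the same $\eta$-small birth sets, where $0 < \eta \le \infty$.
Then there is a map of sets $h_0 \colon \Eld(f) \to Y$ such that
\begin{enumerate}[i)]
  \item $g(h_0(z)) = f(z)$ for all $z \in \Eld(f)$;
  \item if $z$ is an elder of an $\eta$-small cluster $K$, then $h_0(z)$ is an elder of $K^*$;
  \item $h_0$ induces a $1$-Lipschitz map $h \colon R_f \to R_g$ over $\Rset^n$.
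\end{enumerate}
\end{proposition}

\begin{proof}
We begin with an observation.
Let $K \subseteq K'$ be $\eta$-small clusters of $f$ of levels $y \le y'$ with a common elder $z$.
We claim that $K^* \subseteq K'^*$.
By Lemmas \ref{lem:shrink} i) and \ref{lem:basic} iii), $f(z)$ is a minimal element of $g(K'^*)$.
Choose a point of $K'^*$ with this value, and let $L \subseteq K'^*$ be its cluster of level $y$.
Then $L$ is $\eta$-small, so $L = K_1^*$ for a cluster $K_1$ of $f$ of level $y$.
The vector $f(z)$ is a minimal element of $g(L)$, and hence of $f(K_1)$.
It is therefore the value of an elder of $K_1$.
Since $f$ is separated, this elder is $z$.
So $K_1 = K$, and $K^* = L \subseteq K'^*$.

Let $z \in \Eld(f)$, and put $K_\eps = K_f(z, f(z) + \eps)$.
By Lemma \ref{lem:shrink} iii), for small $\eps > 0$ this is an $\eta$-small cluster with the elder $z$.
By the observation, the sets $K_\eps^*$ decrease as $\eps \to 0$.
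Let $h_0(z)$ be any point in the intersection of their closures.
Its value lies in $\bx(K_\eps^*) = \bx(K_\eps)$, and these boxes shrink to $f(z)$.
This proves i).

Let $z$ be an elder of an $\eta$-small cluster $K$ of level $y$.
The observation gives $K_\eps^* \subseteq K^*$ for small $\eps$, so $h_0(z)$ lies in the closure of $K^*$.
As $g(h_0(z)) \ll y$, it lies in $K^*$ itself.
Its value is a minimal element of $g(K^*)$, which proves ii).

Consider a chain of $\eta$-small clusters $K_1, \dots, K_m$ from $z$ to $z' \ne z$.
By ii), the set $K_1^* \cup \dots \cup K_m^*$ is connected and contains $h_0(z)$ and $h_0(z')$.
Its image under $g$ lies in $\bx(K_1) \cup \dots \cup \bx(K_m)$.
Lemma \ref{lem:chainmetric} now yields
\[
  \rho_g(h_0(z), h_0(z')) \le \rho_f(z,z').
\]
The set $\pi_f(\Eld(f))$ is dense in $R_f$, and $R_g$ is complete.
So $\pi_f(z) \mapsto \pi_g(h_0(z))$ extends to a $1$-Lipschitz map $h$, which is over $\Rset^n$ by i) and continuity.
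\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $f \colon X \to \Rset^n$ and $g \colon Y \to \Rset^n$ be legible.
The following conditions are equivalent:
\begin{enumerate}[i)]
  \item there is $\eta > 0$ such that $\rk_f(x,y) = \rk_g(x,y)$ for all $x \ll y$ with $|y - x| < \eta$;
  \item $\rk_f = \rk_g$;
  \item $d_a(M(f), M(g)) = 0$;
  \item $j_* M(f) \cong j_* M(g)$;
  \item there is a homeomorphism $R_f \to R_g$ over $\Rset^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem:reeb} ii) shows that v) implies iv).
By (\ref{eq:obs}), iv) implies iii), and by Lemma \ref{lem:distancezero}, iii) implies ii).
Trivially, ii) implies i).

Assume i).
By Proposition \ref{prop:rank}, the maps have the same $\eta$-small birth sets.
Every elder is an elder of some $\eta$-small cluster by Lemma \ref{lem:shrink} iii).
Proposition \ref{prop:map}, applied in both directions, thus gives value-preserving maps $\Eld(f) \to \Eld(g)$ and $\Eld(g) \to \Eld(f)$.
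They are mutually inverse, since $f$ and $g$ are injective on their elders.
By density, the induced maps between $R_f$ and $R_g$ are mutually inverse too.
This proves v).
\end{proof}

\begin{remark}
The proof gives a formula for the Reeb space.
Proposition \ref{prop:rank} extracts the $\eta$-small birth sets from the rank invariant.
The minimal points of their closures are exactly the values of the elders.
Two such points are neighbors in a chain when they are minimal for the same birth set.
By Lemma \ref{lem:chainmetric}, $R_f$ is the completion of this subset of $\Rset^n$ in the chain metric, and $\bar f$ is the continuous extension of its inclusion into $\Rset^n$.
\end{remark}

\begin{corollary}\label{cor:main}
Let $n \ge 2$.
For every Peano continuum $X$ with $1 \le \dim X \le n$, there is a residual set $\mathcal{G}_X$ of continuous maps $X \to \Rset^n$ with the following property.
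For $f \in \mathcal{G}_X$ and $g \in \mathcal{G}_Y$, each of the conditions of Theorem \ref{thm:main} holds if and only if $f = g \circ h$ for some homeomorphism $h \colon X \to Y$.

If $X$ is a finite simplicial complex or a compact Riemannian manifold, then $\mathcal{G}_X \cap E_\alpha$ is residual in $E_\alpha$ for every $0 \le \alpha < 1$.
\end{corollary}

\begin{proof}
Let $\mathcal{G}_X$ be the set of legible light maps.
It is residual by Theorem \ref{thm:generic} and Proposition \ref{prop:light}.
The rest follows from Theorem \ref{thm:main} and Lemma \ref{lem:reeb} iii).
\end{proof}

\begin{example}
The lens spaces $L(7,1)$ and $L(7,2)$ are homotopy equivalent but not homeomorphic.
By Corollary \ref{cor:main}, generic maps from them to $\Rset^3$ never have the same rank invariant in degree zero.
\end{example}

\begin{remark}
If $\dim X > n$, then no map $X \to \Rset^n$ is light \cite[Theorem VI 7]{HW}.
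The Reeb space is then a proper quotient of $X$, and by Lemma \ref{lem:reeb} ii), homology in degree zero cannot tell $f$ from $\bar f$.
\end{remark}

We next drop the assumption that $g$ is generic.
For this we need a result of Blokh, Oversteegen and Tymchatyn.
A map $h$ is called \emph{almost one-to-one} if the points $z$ with $h^{-1}(h(z)) = \{ z \}$ are dense in its domain.

\begin{theorem}[{\cite{BOT}}]\label{thm:BOT}
A light and almost one-to-one map between closed connected manifolds of the same dimension is a homeomorphism.
\end{theorem}

\begin{theorem}\label{thm:onesided}
Let $f \colon X \to \Rset^n$ be legible, and let $g \colon Y \to \Rset^n$ be any map with $j_* M(f) \cong j_* M(g)$.
Then
\begin{enumerate}[i)]
  \item there is a continuous map $R_f \to R_g$ over $\Rset^n$;
  \item if $X$ and $Y$ are closed manifolds of the same dimension and $f$ and $g$ are light, then $f = g \circ h$ for some homeomorphism $h \colon X \to Y$.
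\end{enumerate}
\end{theorem}

\begin{proof}
i) By (\ref{eq:obs}) and Proposition \ref{prop:module}, we can apply Proposition \ref{prop:map} with $\eta = \infty$.

ii) We now obtain a map $h \colon X \to Y$ with $f = g \circ h$.
It is light, because $f$ is.
For every cluster $K$ of $f$ of level $y$, the set $h(K)$ is a connected subset of $\{ g \ll y \}$.
It meets $K^*$ by Proposition \ref{prop:map} ii), so $h(K) \subseteq K^*$.
Suppose that $z \in \Eld(f)$ and $h(z') = h(z)$.
Then $f(z') = f(z)$.
For every $y \gg f(z)$, the clusters $K_f(z,y)^*$ and $K_f(z',y)^*$ both contain $h(z)$, and hence $K_f(z,y) = K_f(z',y)$.
By Lemma \ref{lem:shrink} iii), we get $z' = z$.
Since the elders are dense, $h$ is almost one-to-one, and Theorem \ref{thm:BOT} applies.
\end{proof}

\begin{remark}
Two q-tame modules over $\Rset^n$ at interleaving distance zero are isomorphic in the observable category \cite{BGS}.
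The hypothesis of Theorem \ref{thm:onesided} can therefore be replaced by $d_a(M(f), M(g)) = 0$.

For $X = Y = S^1$, one need not assume that $g$ is light.
Indeed, $g$ is non-constant by i), so $R_g$ is again a circle, and ii) applies to $\bar g$.
A generic closed curve in $\Rset^n$, $n \ge 2$, is thus determined by its observable module among all continuous closed curves, up to a monotone reparametrization.
\end{remark}

\subsection{Indecomposability}

\begin{theorem}\label{thm:indecomposable}
If $f \colon X \to \Rset^n$ is legible, then the persistence module $M(f)$ and the Scott sheaf $j_* M(f)$ are indecomposable.
In particular, this holds for a generic map in $E_\alpha$ when $n \ge 2$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:HH}, it suffices to show that an idempotent endomorphism $e$ of $M(f)$ is $0$ or $\id$.
Distinct clusters of the same level have distinct birth sets.
So (\ref{eq:triangular}) gives $e(K,K) = e(K,K)^2$, that is, $e(K,K) \in \{0,1\}$ for every cluster $K$.

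Let $K$ and $K'$ be clusters, of any levels, with a common elder $z$.
Then $K \cap K'$ is a neighborhood of $z$.
By Lemma \ref{lem:shrink} ii), for $x = f(z) + \eps$ with small $\eps > 0$, both $K \cap X_x$ and $K' \cap X_x$ lie in $K \cap K'$.
They are therefore equal.
Put $K_0 = K_f(z,x)$.
Naturality of $e$ gives
\[
  e(K,K) = \sum_{L \subseteq K} e(K_0, L) = \sum_{L \subseteq K'} e(K_0, L) = e(K',K'),
\]
where $L$ runs over clusters of level $x$.
Every cluster has an elder, and any two elders are joined by a chain by Lemma \ref{lem:chainmetric}.
Hence $e(K,K)$ does not depend on $K$.
Replacing $e$ by $\id - e$ if necessary, we may assume that it is zero.

Now $e(K,L) \ne 0$ implies $\beta(K) \subsetneq \beta(L)$.
By Lemma \ref{lem:basic} i), only finitely many clusters $L$ of the level of $K$ satisfy $\beta(K) \subseteq \beta(L)$.
It follows that $e[K] = e^m[K] = 0$ for large $m$.
So $e = 0$.
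\end{proof}

\subsection{One Parameter and Smooth Maps}

We finish by showing that Corollary \ref{cor:main} extends neither to $n = 1$ nor to $C^1$ maps, however the residual set is chosen.
The first part adapts to generic functions the familiar fact that reflecting a branch of a merge tree does not change the barcode (see \cite{Curry}).

\begin{proposition}\label{prop:sharp}
Let $\mathcal{G}$ be a residual subset of one of the following spaces:
\begin{enumerate}[i)]
  \item the continuous functions $[0,1] \to \Rset$;
  \item the $C^1$ maps $[0,1] \to \Rset^n$, where $n \ge 1$.
\end{enumerate}
Then $\mathcal{G}$ contains light maps $f$ and $g$ such that $M(f) \cong M(g)$, but $g \ne f \circ h$ for every homeomorphism $h$.
\end{proposition}

\begin{proof}
i) The proof of Proposition \ref{prop:light} is valid for $n = 1$, so we may assume that all maps in $\mathcal{G}$ are light.
Let $O$ be the open set of functions with $f(0) > 0$, $f(1) > 0$ and $f(1/2) < 0$.
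For $f \in O$, let $\left] a_f, b_f \right[$ be the component of $\{ f < 0 \}$ containing $1/2$, and let $\sigma f$ be the function obtained by reversing $f$ on $[a_f, b_f]$.
Then $\sigma$ is an involution of $O$.
We have $M(\sigma f) \cong M(f)$, because the reflection matches the clusters of level $y \le 0$, while those of level $y > 0$ are unchanged.

The functions $f \mapsto a_f$ and $f \mapsto b_f$ are semi-continuous, so their common points of continuity form a residual subset $O'$ of $O$.
A function $f$ lies in $O'$ if and only if $[a_f, b_f]$ is a component of $\{ f \le 0 \}$.
Indeed, this condition means that $f$ takes positive values arbitrarily near both $a_f$ and $b_f$, which gives continuity; if it fails, the functions $f - \eps$ show a discontinuity.
Thus $\sigma$ restricts to a homeomorphism of $O'$, and the functions $f \in \mathcal{G} \cap O'$ with $\sigma f \in \mathcal{G}$ are dense in $O$.

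Choose such an $f$ within $1/10$ of the piecewise affine function with the values $2, -4, -1, -3, 1$ at $0, \frac14, \frac12, \frac34, 1$, and put $g = \sigma f$.
A homeomorphism with $g = f \circ h$ would be increasing, since $g(0) = f(0) \ne f(1)$.
But there are $t_1 < t_2 < t_3$ with $g(t_1) < -5/2$, $g(t_2) > -3/2$ and $g(t_3) < -7/2$, and there are no such points for $f$.

ii) The maps whose coordinates all have positive derivatives form an open set $O$.
They are injective, and their non-empty sublevel sets are intervals containing $0$.
So for $f \in O$, the module $M(f)$ depends only on $f(0)$.
Adding the map $t \mapsto (t, \dots, t)$ is a homeomorphism of the space of $C^1$ maps that sends $O$ into itself.
Hence there is $f \in \mathcal{G} \cap O$ such that $g(t) = f(t) + t$ also lies in $\mathcal{G} \cap O$.
Then $M(f) \cong M(g)$, but $f$ and $g$ have different images.
\end{proof}

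\end{document}
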